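\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[a4paper, total={5.4in, 9.6in}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cantor}{2^{\mathbb N}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ap}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{All counterexamples to van Lambalgen's theorem for conditional measures, and a version without exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $P$ be a computable measure on pairs of bit sequences. Takahashi proved that $(\alpha,\beta)$ is
  Martin-L\"of random for $P$ if and only if $\beta$ is random for the marginal measure and $\alpha$ is random relative
  to $\beta$ for $P(\cdot|\beta)$, provided that $\beta$ computes $P(\cdot|\beta)$.
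  Bauwens showed by an example that the proviso cannot be removed.
  We determine all pairs at which the equivalence can fail: a pair that is random for some computable measure
  is a counterexample for some computable $P$ if and only if $\alpha\oplus\beta$ computes the Turing jump of~$\beta$.
  We give exact characterizations for tests without oracle and for uniform tests as well.
  We also prove a version of van Lambalgen's theorem that holds for all computable $P$ and all pairs.
  It compares $P(\cdot|\beta)$ with a conditional a priori probability, and it becomes false if
  a priori probability with oracle $\beta$ is used instead.
\end{abstract}

For the uniform measure, randomness of a pair of bit sequences can be checked one component at a time.

\begin{theorem}[van Lambalgen~\cite{VanLambalgen}]\label{th:vL}
  A pair $(\alpha,\beta)$ is Martin-L\"of random if and only if $\beta$ is Martin-L\"of random and
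  $\alpha$ is Martin-L\"of random relative to~$\beta$.
\end{theorem}

\noindent
We study this statement for other probability measures, and some of them will not be computable.
A \emph{$\nu$-test relative to $X$} is a sequence of sets $U_n$, uniformly effectively open relative to the oracle $X$,
with $\nu(U_n)\le 2^{-n}$. A point is \emph{$\nu$-random relative to $X$} if it lies in $\bigcap_n U_n$ for no
such test. If no oracle is mentioned, none is used.\footnote{
  These tests have no access to $\nu$, and are known as \emph{blind} or \emph{Hippocratic} tests~\cite{KjosHanssen}.
  Uniform tests, which do have access to $\nu$, are treated in Theorem~\ref{th:uniform}.}

Let $P$ be a computable measure on $\Cantor\times\Cantor$. We write $[x]$ for the set of sequences that extend the string $x$,
and $\beta\res k$ for the first $k$ bits of~$\beta$. Following~\cite{Bauwens}, the marginal
measure is $P_M(S)=P(\Cantor\times S)$, and the conditional measure of a clopen set $D$ is
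\[
  P_C(D|\beta)=\lim_{k\to\infty}\frac{P(D\times[\beta\res k])}{P_M([\beta\res k])}.
\]

\begin{theorem}[Takahashi~\cite{Takahashi08,Takahashi11}, see also~\cite{BST}]\label{th:Takahashi}
  Let $P$ be computable and let $\beta$ be $P_M$-random. Then the limits above exist and determine a measure $P_C(\cdot|\beta)$.
  If $\alpha$ is $P_C(\cdot|\beta)$-random relative to $\beta$, then $(\alpha,\beta)$ is $P$-random.
  The converse holds if $\beta$ computes $P_C(\cdot|\beta)$.
\end{theorem}

\noindent
The case of uniformly computable conditional measures goes back to Vovk and V'yugin~\cite{VovkVyugin}.
Conditional measures need not be computable~\cite{AFR}, and then the converse may fail.
Call a $P$-random pair $(\alpha,\beta)$ a \emph{counterexample for $P$} if $\alpha$ is not $P_C(\cdot|\beta)$-random
relative to~$\beta$. Call it an \emph{oracle-free counterexample} if $\alpha$ is not even $P_C(\cdot|\beta)$-random.

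\begin{theorem}[Bauwens~\cite{Bauwens}]\label{th:Bauwens}
  Some computable measure has an oracle-free counterexample.
\end{theorem}

\noindent
In this example $\alpha$ is a lower semicomputable random real, such as Chaitin's $\Omega$, and $P_C(\cdot|\beta)$ is uniform on
$[\alpha,1]$. Takahashi~\cite{Takahashi23} adapted the example to consistent Bayes models.
In~\cite{Takahashi13} he gave further sufficient conditions for the converse, which concern how well the conditional
measure can be approximated.

\medskip
Our main result identifies all counterexamples. Let $\beta'$ be the Turing jump of $\beta$.
A total function $f$ \emph{dominates} a partial function $\psi$ if $f(n)>\psi(n)$ for all but finitely many $n$ in the domain of~$\psi$.

\begin{theorem}\label{th:main}
  Let $(\alpha,\beta)$ be random for some computable measure $Q$.
  \begin{itemize}
    \item[(a)] The pair is a counterexample for some computable measure if and only if $\beta'\le_T\alpha\oplus\beta$.
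    \item[(b)] The pair is an oracle-free counterexample for some computable measure if and only if
      $\alpha$ computes a function that dominates every partial $\beta$-computable function.
  \end{itemize}
  In both parts the measure can be chosen to give the first component the same distribution as~$Q$.
\end{theorem}

\noindent
The assumption on the pair is no restriction, because every counterexample satisfies it.
The theorem gives a sufficient condition for van Lambalgen's equivalence that does not mention $P$,
and shows that for such pairs no weaker condition of this kind exists.

\begin{corollary}\label{cor:incomplete}
  If $\beta'\not\le_T\alpha\oplus\beta$, in particular if the pair does not compute the halting problem,
  then for every computable $P$ the following are equivalent:
  \begin{itemize}
    \item $(\alpha,\beta)$ is $P$-random,
    \item $\beta$ is $P_M$-random and $\alpha$ is $P_C(\cdot|\beta)$-random relative to $\beta$.
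  \end{itemize}
  A Martin-L\"of random sequence is the first component of an oracle-free counterexample for some computable measure
  if and only if it computes the halting problem.
\end{corollary}

The closest earlier result of this form is due to Franklin and Ng~\cite{FranklinNg}: a Martin-L\"of random
sequence computes the halting problem if and only if it fails a difference test. Such a test is essentially a
blind test for the uniform measure restricted to an effectively closed set.
Our proof of Theorem~\ref{th:main} combines their argument with Bauwens's way of moving mass.
The additional difficulty is that the measure of a test is now known only as the limit of a martingale,
which may go up as well as down.

The measures in~\cite{Bauwens,Takahashi23} put mass on line segments. The failure does not depend on such singularities.
Call a measure \emph{regular} if it has the same null sets and the same random pairs as the uniform measure.

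\begin{corollary}[of the proof of Theorem~\ref{th:main}]\label{cor:regular}
  Every Martin-L\"of random pair with $\beta'\le_T\alpha\oplus\beta$ is a counterexample for a regular computable measure.
  Moreover, there is one regular computable $P$ such that every $P_M$-random $\beta$ is the second component
  of a counterexample for~$P$.
\end{corollary}

\medskip
For a fixed $P$, Theorem~\ref{th:main} gives only a necessary condition for failure; the uniform measure, for instance,
has no counterexamples. To cover all pairs we replace conditional tests by a criterion in the style of Levin.
A \emph{semimeasure on pairs} is a nonnegative function $N$ of two strings such that $N(\eps,\eps)\le1$, where $\eps$ is the empty string, and
\[
  N(x,y)\ge N(x0,y)+N(x1,y),\qquad N(x,y)\ge N(x,y0)+N(x,y1).
\]
Fix a lower semicomputable semimeasure on pairs $\ap$ that is maximal up to a constant factor (see the appendix).
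Define the \emph{conditional a priori probability} by
\[
  \ap(x|\beta)=\limsup_{k\to\infty}\frac{\ap(x,\beta\res k)}{\ap(\eps,\beta\res k)}.
\]
This quantity does not depend on $P$.

\begin{theorem}\label{th:repair}
  For every computable measure $P$ and every pair $(\alpha,\beta)$, the following are equivalent:
  \begin{itemize}
    \item $(\alpha,\beta)$ is $P$-random,
    \item $\beta$ is $P_M$-random, and for some $c$ we have
      $\ap(\alpha\res n|\beta)\le c\,P_C([\alpha\res n]|\beta)$ for infinitely many~$n$.
  \end{itemize}
\end{theorem}

\noindent
Takahashi~\cite{Takahashi08,Takahashi23} proposed to call $\alpha$ conditionally random when the pair $(\alpha,\beta)$ is $P$-random.
By Theorem~\ref{th:repair} this notion depends only on $\beta$ and the single measure $P_C(\cdot|\beta)$:
two computable measures for whose marginals $\beta$ is random, and which have the same conditional measure at $\beta$,
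have the same random pairs with second component~$\beta$.
We will see that ``infinitely many'' cannot be replaced by ``all'', and that $\ap(\cdot|\beta)$ cannot be replaced by
a priori probability with oracle~$\beta$ (Theorem~\ref{th:oracle}).

\bigskip
\noindent
{\em Definitions}\,
Let $\mu$ denote the uniform measure on $\Cantor$ and on its finite powers. In arguments of measures we write $x$ for $[x]$,
and $P(x,y)$ for $P([x]\times[y])$. For clopen $D$ let $P(D|y)=P(D\times[y])/P_M(y)$.
For a set $E$ of pairs let $E^\beta=\{\gamma:(\gamma,\beta)\in E\}$.

An effectively closed set $E$ of pairs is always presented as $\bigcap_s E_s$, where
$\Cantor\times\Cantor=E_0\supseteq E_1\supseteq\dots$ is a computable sequence of clopen sets and membership in $E_s$ depends only on
the first $s$ bits of both components.
In the definition of a test it suffices that $\nu(U_n)=O(2^{-n})$ for large $n$, because we can shift the index.

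We use four standard facts about a computable measure $R$. They hold relative to any oracle.
See~\cite{SUV} for the first three and~\cite[Section 4]{Takahashi11} for the last.
\begin{itemize}
  \item[(F1)] If the sets $W_n$ are uniformly effectively open and $\sum_n R(W_n)<\infty$, then an $R$-random point lies in only finitely many of them.
  \item[(F2)] If $\gamma$ is $R$-random, then $R(\gamma\res k)>0$ for all $k$, and $N(\gamma\res k)=O(R(\gamma\res k))$ for every lower semicomputable
    semimeasure $N$ on the tree of strings. For pairs the same holds on the tree of \emph{squares} $[x]\times[y]$ with $|x|=|y|$.
  \item[(F3)] The random points of the image of $R$ under a total computable map are exactly the images of the $R$-random points.
  \item[(F4)] If $\gamma$ is $R$-random and $R'$ is computable, then $R'(\gamma\res k)/R(\gamma\res k)$ has a finite limit.
    The limit is positive if and only if $\gamma$ is $R'$-random.
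\end{itemize}
By (F3), the second component of a $P$-random pair is $P_M$-random.

\medskip
The proof of Theorem~\ref{th:main} uses two lemmas.
The authors of~\cite{BST} explain why a conditional test cannot be trimmed by looking at the values $P(\cdot|y)$ alone.
The first lemma says that this does work if each level of the test is a single clopen set.

\begin{lemma}\label{lem:clopen}
  Let $P$ be computable and let $(\alpha,\beta)$ be $P$-random. Let $n\mapsto D_n$ be a partial $\beta$-computable function whose values are
  clopen sets, given by finite lists of strings, with $P_C(D_n|\beta)\le2^{-n}$. Then $\alpha\in D_n$ for only finitely many~$n$.
\end{lemma}

\begin{proof}
  Fix a machine that computes the function with oracle $\beta$. Let $Y_n$ be the set of strings $y$ such that on input $n$, with oracle $y$,
  the machine outputs a clopen set $D_n^y$ and
  \[
    P(D_n^y\times[y])<2^{1-n}P_M(y).
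  \]
  The sets $W_n=\bigcup_{y\in Y_n}D_n^y\times[y]$ are uniformly effectively open.
  Comparable strings in $Y_n$ give the same output, so $W_n$ is already the union over the minimal elements of $Y_n$.
  These are pairwise incomparable, hence $P(W_n)\le2^{1-n}$.
  If $D_n$ is defined, then all long prefixes of $\beta$ belong to $Y_n$. Thus $\alpha\in D_n$ implies $(\alpha,\beta)\in W_n$, and (F1) applies.
\end{proof}

The second lemma extends the construction of~\cite{Bauwens} to all computable measures and all effectively closed sets.

\begin{lemma}\label{lem:thin}
  Let $Q$ be computable, and let $E$ be an effectively closed set that contains a $Q$-random pair $(\alpha,\beta)$.
  There are a computable measure $P$ and a constant $\kappa>0$ such that $(\alpha,\beta)$ is $P$-random,
  the first component has the same distribution under $P$ and $Q$, and
  \[
    P_C(U|\beta)\le\kappa\,Q_C(U\cap E^\beta|\beta)\qquad\text{for all open $U$.}
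  \]
  Equality holds if $U=[x]\subseteq E^\beta$.
\end{lemma}

\begin{proof}
  We assume that $\beta$ contains infinitely many ones; otherwise exchange $0$ and $1$ below.
  Define a total computable map $(\gamma,\delta)\mapsto(\gamma,\hat\delta)$ by
  \[
    \hat\delta_k=\begin{cases}\delta_k&\text{if $(\gamma,\delta)\in E_{k-1}$,}\\ 0&\text{otherwise,}\end{cases}
  \]
  and let $P$ be the image of $Q$. The map preserves the first component and fixes $(\alpha,\beta)$. By (F3) this pair is $P$-random.
  Hence $\beta$ is random for both $P_M$ and $Q_M$, and by (F4) the ratio $Q_M(\beta\res k)/P_M(\beta\res k)$ tends to some $\kappa\in(0,\infty)$.

  Let $y=\beta\res k$ with $\beta_k=1$. Then $\hat\delta\in[y]$ if and only if $\delta\in[y]$ and $(\gamma,\delta)\in E_{k-1}$.
  For $\delta\in[y]$ the last condition means $\gamma\in E_{k-1}^\beta$. Therefore
  \[
    P(x|y)=\frac{Q_M(y)}{P_M(y)}\,Q\big([x]\cap E_{k-1}^\beta\,\big|\,y\big).
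  \]
  For $k>s$ we have $E_{k-1}^\beta\subseteq E_s^\beta$. Letting such $k$ tend to infinity, we obtain
  $P_C(x|\beta)\le\kappa\,Q_C([x]\cap E_s^\beta|\beta)$ for every $s$, with equality if $[x]\subseteq E^\beta$.
  Now let $s$ tend to infinity, and write $U$ as a disjoint union of sets $[x]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Let $X=\beta$ in part (a) and $X=\emptyset$ in part (b). In both parts, the condition on the pair is equivalent to:
  \begin{equation}\label{eq:dom}
    \text{$\alpha\oplus X$ computes a function $f$ that dominates all partial $\beta$-computable functions.}
  \end{equation}
  For (b) this is the condition itself. For (a), note that such an $f$ bounds almost all halting times in the enumeration of $\beta'$, so that $\beta'\le_T f\oplus\beta$.
  Conversely, $\beta'$ computes such an $f$: let $f(n)$ exceed all defined values at $n$ of the first $n$ partial $\beta$-computable functions.

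  \medskip
  \emph{The condition is necessary.}
  Let $(\alpha,\beta)$ be $P$-random, and let $(U_n)$ be a $P_C(\cdot|\beta)$-test relative to $X$ that covers $\alpha$.
  Write $U_n$ as the union of an increasing sequence of clopen sets $U_{n,s}$, uniformly computable from $X$.
  Let $f(n)$ be the least $s$ with $\alpha\in U_{n,s}$. Then $f\le_T\alpha\oplus X$.
  If $\psi$ is partial $\beta$-computable, then Lemma~\ref{lem:clopen} applies to $D_n=U_{n,\psi(n)}$ and shows that $f$ dominates~$\psi$.

  \medskip
  \emph{The condition is sufficient.}
  Let the machine $\Gamma$ compute the function $f$ of~\eqref{eq:dom}.
  The $n$th level of our test will be the set of oracles on which $\Gamma$ halts for sufficiently many inputs.
  We remove a portion of this set each time its conditional measure seems too large.
  This happens only a bounded number of times, and $\alpha$ enters the set too late to be removed.

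  Fix a computable pairing function and let $h(n)=\max\{\langle n,i\rangle:i\le4^n\}$.
  For a string $y$, let $V_n^y$ be the set of $\gamma$ such that on each input $m\le h(n)$ the machine $\Gamma$ halts within $|y|$ steps with an output
  less than $|y|$. Here the oracle is $\gamma\oplus y$ in part (a) and $\gamma$ in part (b).
  The set $V_n^y$ is clopen, is computable from $(n,y)$, and grows when $y$ is extended. Also $V_n^\eps=\emptyset$.
  The sets
  \[
    V_n=\bigcup_k V_n^{\beta\res k}
  \]
  contain $\alpha$. They are uniformly effectively open relative to $X$, because in part (b) the set $V_n^y$ depends only on $n$ and~$|y|$.

  For each $n$ we declare certain nonempty strings to be \emph{$n$-cuts}. A string $y$ is examined after all its nonempty proper prefixes.
  Let $y^-$ be the longest of these that is an $n$-cut, or $\eps$ if there is none, and let $D_y=V_n^y\setminus V_n^{y^-}$.
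  Wait until $Q_M(y)$ is seen to be positive, and compute a rational $q$ with $|q-Q(D_y|y)|<2^{-n}$.
  Declare $y$ an $n$-cut if $q>2^{1-n}$.
  The $n$-cuts are enumerable uniformly in $n$, and the examination terminates for every nonempty prefix of~$\beta$.
  If it terminates for $y$, then
  \begin{equation}\label{eq:cut}
    Q(D_y|y)>2^{-n}\ \text{ if $y$ is an $n$-cut,}\qquad Q(D_y|y)<3\cdot2^{-n}\ \text{ otherwise.}
  \end{equation}

  For fixed $n$, the sets $D_y\times[y]$ of different $n$-cuts are disjoint. This is clear for incomparable cuts.
  If the cut $y$ is a proper prefix of the cut $z$, then $D_y\subseteq V_n^{z^-}$, and this set is disjoint from $D_z$.
  Summing~\eqref{eq:cut} over all $n$-cuts gives $\sum_y Q_M(y)\le2^n$. In other words, the $Q_M$-expected number of $n$-cuts among the prefixes
  of a sequence is at most $2^n$. Hence the sequences with more than $4^n$ such prefixes form an effectively open set of measure at most $2^{-n}$.
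  By (F1), for all large $n$ at most $4^n$ prefixes of $\beta$ are $n$-cuts.

  Let $\psi(\langle n,i\rangle)$ be the length of the $i$th prefix of $\beta$ that is an $n$-cut, if it exists.
  This function is partial $\beta$-computable, so $f$ dominates it.
  Thus there is an $n_0$ with the following property: if $n\ge n_0$ and the prefix $y$ of $\beta$ is an $n$-cut,
  then $|y|<f(m)$ for some $m\le h(n)$, and so $\alpha\notin V_n^y$.
  It follows that $(\alpha,\beta)$ belongs to the effectively closed set
  \[
    E=(\Cantor\times\Cantor)\setminus\bigcup\big\{V_n^y\times[y] : n\ge n_0 \text{ and $y$ is an $n$-cut}\big\}.
  \]

  Fix $n\ge n_0$, and let $z$ be the longest prefix of $\beta$ that is an $n$-cut, or $\eps$ if there is none.
  For $|z|<s\le k$ we have $V_n^{\beta\res s}\setminus V_n^z\subseteq D_{\beta\res k}$, so by~\eqref{eq:cut}
  \[
    Q\big(V_n^{\beta\res s}\setminus V_n^z\,\big|\,\beta\res k\big)<3\cdot2^{-n}.
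  \]
  Let first $k$ and then $s$ tend to infinity. Since $E^\beta$ is disjoint from $V_n^z$, we get
  \begin{equation}\label{eq:small}
    Q_C(V_n\cap E^\beta|\beta)\le3\cdot2^{-n}\qquad\text{for $n\ge n_0$.}
  \end{equation}
  Let $P$ be the measure that Lemma~\ref{lem:thin} provides for $Q$ and $E$.
  Then $(\alpha,\beta)$ is $P$-random and $P_C(V_n|\beta)\le3\kappa\,2^{-n}$ for $n\ge n_0$.
  Hence $\alpha$ is not $P_C(\cdot|\beta)$-random relative to~$X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:incomplete}]
  The equivalence follows from Theorems~\ref{th:Takahashi} and~\ref{th:main}(a).
  For the last statement we use Theorem~\ref{th:main}(b). A function that dominates all partial computable functions computes the halting problem.
  Conversely, if a Martin-L\"of random $\alpha$ computes the halting problem, then it computes such a function.
  Take $\beta=000\dots$, and let $Q$ be the product of $\mu$ and the point mass at~$\beta$.
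\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
  Let $E$ be effectively closed. We modify the map of Lemma~\ref{lem:thin} so that it erases only finitely many bits, and only with probability less than one.
  Map a triple $(\gamma,\delta,\eta)$ of sequences to $(\gamma,\hat\delta)$ as follows.
  If $(\gamma,\delta)\in E_{s-1}\setminus E_s$ for some $s$ and $\eta\res s\ne0^s$, obtain $\hat\delta$ by replacing
  $\delta_{s+1}\dots\delta_{2s}$ by zeros. Otherwise let $\hat\delta=\delta$.
  This map is total and computable. Let $P$ be the image of~$\mu$.

  The map changes finitely many bits of $(\gamma,\delta)$, and for each pair it changes nothing for a nonempty clopen set of $\eta$.
  Hence $P$ and $\mu$ have the same null sets. By (F3) and Theorem~\ref{th:vL} they also have the same random pairs.
  So $P$ is regular, and by (F3) the $P_M$-random sequences are the $\mu$-random ones.

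  Let $(\alpha,\beta)\in E$ be $\mu$-random. Suppose that the sets $V_n\ni\alpha$ are uniformly effectively open relative to $\beta$ and satisfy
  $\mu(V_n\cap E^\beta)=O(2^{-n})$. We show that the pair is a counterexample for~$P$.
  First, $\mu(E^\beta)>0$, because $E^\beta$ is effectively closed relative to $\beta$ and contains a sequence that is random relative to $\beta$.
  Next, by (F1) there is an $s_0$ such that $\beta_{s+1}\dots\beta_{2s}$ contains a one for all $s\ge s_0$.

  Let $n\ge s_0$, let $D\subseteq E_n^\beta$ be clopen, and let $y=\beta\res k$ with $\beta_k=1$.
  Consider a triple that is mapped into $D\times[y]$.
  If $(\gamma,\delta)\in E_{k-1}$, then $\delta\in[y]$ and $\gamma\in D\cap E^\beta_{k-1}$.
  Otherwise $(\gamma,\delta)\in E_{s-1}\setminus E_s$ for some $s<k$. Then $\delta\res s=\beta\res s$, and $\gamma\in E_n^\beta$ implies $s>n$.
  The string $y$ has a one in some position from $s+1$ to $2s$, so no replacement was made. Hence $\delta\in[y]$ and $\eta\res n=0^n$.
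  Since the map also fixes all pairs in $E_{k-1}$ up to bit $k$, we conclude that
  \[
    P(D\times[y])\le2^{-k}\big(\mu(D\cap E_{k-1}^\beta)+2^{-n}\big),\qquad P_M(y)\ge2^{-k}\mu(E^\beta).
  \]
  In the limit, $P_C(D|\beta)\le(\mu(D\cap E^\beta)+2^{-n})/\mu(E^\beta)$.
  Therefore the sets $V_n\cap E_n^\beta$ have conditional measure $O(2^{-n})$, and they give a test relative to $\beta$ that covers~$\alpha$.

  For the first statement, take $E$ and $V_n$ from the proof of Theorem~\ref{th:main}(a) with $Q=\mu$, and use~\eqref{eq:small}.
  For the second, read sequences as reals and let $\Omega^\delta$ be the halting probability of a universal prefix-free machine with oracle $\delta$.
  It is lower semicomputable uniformly in $\delta$, and random relative to~$\delta$.
  Take $E=\{(\gamma,\delta):\gamma\ge\Omega^\delta\}$. For each random $\beta$, use $\alpha=\Omega^\beta$ and $V_n=\{\gamma:\gamma<\Omega^\beta+2^{-n}\}$.
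\end{proof}

\medskip
We turn to the criterion that holds for all pairs. Its proof iterates a set of small relative measure, a technique due to Ku\v{c}era~\cite{Kucera}.
Note first that if $Q$ is computable and $\beta$ is $Q_M$-random, then $\ap(\eps,\beta\res k)$ and $Q_M(\beta\res k)$ are equal up to a constant factor,
by (F2) and the maximality of $\ap$. Using maximality once more, we find a constant $d>0$ such that
\begin{equation}\label{eq:max}
  \ap(x|\beta)\ge d\,Q_C(x|\beta)\qquad\text{for all $x$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:repair}]
  Both conditions imply that $\beta$ is $P_M$-random, so we assume this. Let $\nu=P_C(\cdot|\beta)$.
  By the remark above we may replace $\ap(x|\beta)$ by
  \[
    A(x)=\limsup_{k\to\infty}\frac{\ap(x,\beta\res k)}{P_M(\beta\res k)}.
  \]
  We have $A(x)>0$ for all $x$, by~\eqref{eq:max} with $Q=\mu\times P_M$.

  Suppose that the pair is not $P$-random. Cover it by uniformly effectively open sets $U_j$ with $P(U_j)\le4^{-j}$. The function
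  \[
    (x,y)\mapsto\sum_{j\ge1}2^jP\big(U_j\cap([x]\times[y])\big)
  \]
  is a lower semicomputable semimeasure on pairs. For each $j$, the set $U_j$ contains $[\alpha\res n]\times[\beta\res k]$ for all large $n$ and $k$.
  Hence there is a $d>0$ such that for each $j$ we have $A(\alpha\res n)\ge d\,2^j\nu(\alpha\res n)$ for all large $n$.
  Since $A$ is positive, for every $c$ the inequality $A(\alpha\res n)\le c\,\nu(\alpha\res n)$ holds only finitely often.

  \medskip
  Now suppose that the pair is $P$-random. By (F2) there is a positive integer $c$ with
  \begin{equation}\label{eq:diag}
    \ap(\alpha\res n,\beta\res n)\le c\,P(\alpha\res n,\beta\res n)\qquad\text{for all $n$.}
  \end{equation}
  We claim that for infinitely many $n$,
  \begin{equation}\label{eq:row}
    \ap(\alpha\res n,\beta\res k)\le2c\,P(\alpha\res n,\beta\res k)\qquad\text{for all $k\ge n$.}
  \end{equation}
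  This suffices, because~\eqref{eq:row} implies $A(\alpha\res n)\le2c\,\nu(\alpha\res n)$.
  Assume that~\eqref{eq:row} fails for all $n\ge n_0$. We construct a $P$-test that covers the pair.

  For a square $S=[x]\times[y]$, let $G(S)$ be the union of the sets $[x]\times[z]$ such that $z$ extends or equals $y$ and $\ap(x,z)>2c\,P(x,z)$.
  This set is effectively open uniformly in $S$. Summing over the minimal such $z$ gives $P(G(S))\le\ap(x,y)/(2c)$.
  Write $G(S)$ as the union of an increasing computable sequence of clopen sets, and let $H(S)$ be the union of those terms whose measure is less than $\frac34P(S)$.
  Then $H(S)$ is uniformly effectively open and $P(H(S))\le\frac34P(S)$.

  Let $S=[\alpha\res n]\times[\beta\res n]$ with $n\ge n_0$. Then $P(S)>0$, and~\eqref{eq:diag} gives $P(G(S))\le\frac12P(S)$. Hence $H(S)=G(S)$.
  Because~\eqref{eq:row} fails, this set contains $(\alpha,\beta)$.

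  Let $\mathcal S_0$ consist of the single square $[\alpha\res n_0]\times[\beta\res n_0]$.
  For each $S\in\mathcal S_i$, enumerate a partition of $H(S)$ into subsquares of $S$, and let $\mathcal S_{i+1}$ consist of all squares obtained in this way.
  By induction, $\mathcal S_i$ is a family of disjoint squares of total measure at most $(3/4)^i$, and one of them contains $(\alpha,\beta)$.
  The families are uniformly enumerable, which contradicts (F1).
\end{proof}

In the example of Theorem~\ref{th:Bauwens}, the inequality of Theorem~\ref{th:repair} does not hold for all~$n$.
There $P_C(\cdot|\beta)$ is uniform on $[\alpha,1]$ and $\alpha$ has arbitrarily long runs of ones, so $\liminf_n 2^nP_C(\alpha\res n|\beta)=0$.
On the other hand, $\ap(\alpha\res n|\beta)\ge d\,2^{-n}$ by~\eqref{eq:max} with $Q=\mu\times P_M$.

\medskip
Theorem~\ref{th:repair} also lets us find the counterexamples for the second type of tests mentioned in~\cite{Bauwens}.
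Say that $\alpha$ is \emph{uniformly $\nu$-random relative to $\beta$} if it passes every sequence of sets that is a $\nu$-test relative to $Z\oplus\beta$
for all oracles $Z$ that compute~$\nu$. Conditional measures that encode the halting problem or the jump were constructed in~\cite{AFR,Takahashi13},
and we use the same idea.

\begin{theorem}\label{th:uniform}
  Let $(\alpha,\beta)$ be random for a computable measure $Q$. The following are equivalent:
  \begin{itemize}
    \item for some computable $P$, the pair is $P$-random and $\alpha$ is not uniformly $P_C(\cdot|\beta)$-random relative to $\beta$,
    \item $\alpha$ is not $Q_C(\cdot|\beta)$-random relative to $\beta'$.
  \end{itemize}
\end{theorem}

\begin{proof}
  Suppose that $\alpha$ is $Q_C(\cdot|\beta)$-random relative to $\beta'$, and that the pair is $P$-random for a computable~$P$.
  Both conditional measures are limits of $\beta$-computable sequences, so $\beta'$ computes them.
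  By Theorem~\ref{th:repair} and~\eqref{eq:max}, the ratio $P_C(\alpha\res n|\beta)/Q_C(\alpha\res n|\beta)$ does not tend to zero.
  By (F4) relative to $\beta'$, the sequence $\alpha$ is $P_C(\cdot|\beta)$-random relative to $\beta'$.
  Taking $Z=\beta'$, we see that it is uniformly $P_C(\cdot|\beta)$-random relative to~$\beta$.

  Conversely, let $(U_n)$ be a $Q_C(\cdot|\beta)$-test relative to $\beta'$ that covers $\alpha$. By symmetry, assume that $\alpha$ starts with~$0$.
  Take the measure that equals $Q$ on $[0]\times\Cantor$ and $\mu\times Q_M$ on $[1]\times\Cantor$, and normalize it to a computable probability measure $\tilde Q$.
  The pair is $\tilde Q$-random. The measure $\tilde Q_C(\cdot|\beta)$ equals $r\,Q_C(\cdot|\beta)$ on $[0]$ and $r\mu$ on $[1]$, where $r=1/(Q_C(0|\beta)+\frac12)$.
  Apply Lemma~\ref{lem:thin} to $\tilde Q$ and the complement of the effectively open set
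  \[
    \bigcup_m\ [1^{m+1}0]\times\{\delta:m\in\delta'\}.
  \]
  We obtain a computable $P$ for which the pair is random.
  The value $P_C(1^{m+1}0|\beta)$ is $0$ if $m\in\beta'$ and $\kappa r\,2^{-m-2}$ otherwise.
  So every oracle that computes $P_C(\cdot|\beta)$ computes $\beta'$, and hence enumerates the sets $U_n\cap[0]$.
  These sets contain $\alpha$ and have $P_C(\cdot|\beta)$-measure at most $\kappa r\,2^{-n}$.
\end{proof}

\medskip
Finally, let $\ap^\beta$ be the usual a priori probability with oracle $\beta$, that is, a maximal semimeasure on the tree of strings
that is lower semicomputable relative to~$\beta$, uniformly in $\beta$. One might hope to use it in Theorem~\ref{th:repair}.
Whereas blind tests reject some random pairs, this condition accepts some non-random ones.

\begin{theorem}\label{th:oracle}
  There exists a computable measure $P$ with two uniform marginals such that for every $\beta$ the measure $P_C(\cdot|\beta)$ is defined,
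  and there is an $\alpha$ such that:
  \begin{itemize}
    \item $\ap^\beta(\alpha\res n)\le P_C(\alpha\res n|\beta)$ for all $n$,
    \item $\alpha$ is not Martin-L\"of random, and so $(\alpha,\beta)$ is not $P$-random.
  \end{itemize}
\end{theorem}

\noindent
Prefix and monotone complexity with oracle $\beta$ are at least $-\log\ap^\beta-O(1)$.
So the corresponding Levin--Schnorr conditions accept these pairs too.

\begin{proof}
  Let $\ap^y$ be computable rational approximations, nondecreasing when $y$ is extended, with $\ap^\delta=\sup_k\ap^{\delta\res k}$ for all $\delta$.
  As in~\cite{AFR}, some bits of the first component will depend on very late bits of the second.

  Let $n_0=0$ and $n_{j+1}=n_j+2^{n_j+2}+1$. The positions $n_j+1,\dots,n_{j+1}$ form a \emph{block}, and the strings of the lengths $n_j$ are \emph{nodes}.
  Fix a computable list $x_0,x_1,\dots$ of nodes in which each node occurs infinitely often.
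  For every string $y$ we assign a string $w_y(x)$ to each node $x$. This defines a measure $\nu_y$ that generates a sequence block by block:
  after reaching the node $x$, it writes $w_y(x)$ and fills the rest of the block by fair coin tosses.

  Initially $w_\eps(x)=\eps$ for all $x$, so $\nu_\eps=\mu$. Given $y$, let $x=x_{|y|}$ and $w=w_y(x)$. If
  \begin{equation}\label{eq:trigger}
    \nu_y(x)>0\quad\text{and}\quad\min\{\ap^y(xw0),\ap^y(xw1)\}>\nu_y(x)/4,
  \end{equation}
  let $w_{yb}(x)=wb$ for $b=0,1$. All other values are inherited from~$y$.

  If $\nu_y(x)>0$, then $\nu_y(x)\ge2^{-|x|}$. So along any sequence $\delta$, each extension of $w$ leaves behind one of $xw0$ and $xw1$,
  and this string has $\ap^\delta$-value more than $2^{-|x|-2}$. The strings left behind are pairwise incomparable.
  Hence $|w_y(x)|<2^{|x|+2}$, and at least two bits of each block are always left to coin tosses.

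  In the step from $y$ to $yb$, at most one coin toss is replaced by $b$. Thus $\nu_y=(\nu_{y0}+\nu_{y1})/2$, and
  $P(x,y)=2^{-|y|}\nu_y(x)$ defines a computable measure with uniform marginals.
  Fix $\beta$. For each node $x$, the strings $w_{\beta\res k}(x)$ are eventually constant.
  So $\nu=P_C(\cdot|\beta)$ exists and is generated by the final strings.

  We construct $\alpha$ block by block. Suppose that $x$ is a node with $\nu(x)>0$ and $\ap^\beta(x)\le\nu(x)$, as is the case for $x=\eps$.
  Let $w$ be its final string. For infinitely many $k$ we have $x_k=x$ and $\nu_{\beta\res k}(x)=\nu(x)$, while~\eqref{eq:trigger} fails for $y=\beta\res k$ and this $w$.
  Hence for some bit $b$,
  \[
    \ap^\beta(xwb)\le\nu(x)/4=\nu(xwb)/2.
  \]
  Extend $x$ by $wb$. Along $w$ the value of $\nu$ is constant and $\ap^\beta$ does not increase, so $\ap^\beta\le\nu$ there.
  Each further bit of the block halves $\nu$. Until one bit remains, choose the bit that gives the smaller value of $\ap^\beta$; this preserves $\ap^\beta\le\nu/2$.
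  Let the last bit of the block be~$0$. At the new node we again have $\nu>0$ and $\ap^\beta\le\nu$.
  The resulting $\alpha$ satisfies the first condition. It is not random, because it has zeros at all positions $n_1,n_2,\dots$
\end{proof}

\section*{Appendix: A maximal semimeasure on pairs}

For completeness, we check that the usual construction of a priori probability works for pairs.

\begin{lemma}[Folklore]
  There is a lower semicomputable semimeasure on pairs $\ap$ such that every lower semicomputable semimeasure on pairs is $O(\ap)$.
\end{lemma}

\begin{proof}
  Let $g$ be a nonnegative rational function on pairs of strings with finite support.
  The least function $\bar g\ge g$ that satisfies the two superadditivity inequalities is computed by the recursion
  \[
    \bar g(x,y)=\max\big\{g(x,y),\ \bar g(x0,y)+\bar g(x1,y),\ \bar g(x,y0)+\bar g(x,y1)\big\},
  \]
  where $\bar g(x,y)=0$ if no pair in the support of $g$ extends or equals $(x,y)$.
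  List all nonnegative lower semicomputable functions $g_1,g_2,\dots$, each as the limit of a nondecreasing sequence of such functions $g_{i,s}$ with $g_{i,0}=0$.
  Let $N_i$ be the supremum of those $\bar g_{i,s}$ for which $\bar g_{i,s}(\eps,\eps)\le1$.
  The $N_i$ are uniformly lower semicomputable semimeasures on pairs.
  If $g_i$ is itself a semimeasure on pairs, then $g_{i,s}\le\bar g_{i,s}\le g_i$ for all $s$, so $N_i=g_i$. Take $\ap=\sum_i2^{-i}N_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFR}
N.~L. Ackerman, C.~E. Freer and D.~M. Roy.
Noncomputable conditional distributions.
In \emph{Proceedings of LICS 2011}, pages 107--116.

\bibitem{Bauwens}
B.~Bauwens.
Conditional measure and the violation of Van Lambalgen's theorem for Martin-L\"of randomness.
arXiv:1509.02884.

\bibitem{BST}
B.~Bauwens, A.~Shen and H.~Takahashi.
Conditional probabilities and van Lambalgen's theorem revisited.
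\emph{Theory of Computing Systems}, 2017. arXiv:1607.04240.

\bibitem{FranklinNg}
J.~N.~Y. Franklin and K.~M. Ng.
Difference randomness.
\emph{Proceedings of the American Mathematical Society}, 139:345--360, 2011.

\bibitem{KjosHanssen}
B.~Kjos-Hanssen.
The probability distribution as a computational resource for randomness testing.
\emph{Journal of Logic and Analysis}, 2, 2010.

\bibitem{Kucera}
A.~Ku\v{c}era.
Measure, $\Pi^0_1$-classes and complete extensions of PA.
In \emph{Recursion Theory Week}, Lecture Notes in Mathematics 1141, pages 245--259, 1985.

\bibitem{VanLambalgen}
M.~van Lambalgen.
\emph{Random Sequences}. PhD thesis, University of Amsterdam, 1987.

\bibitem{SUV}
A.~Shen, V.~A. Uspensky and N.~Vereshchagin.
\emph{Kolmogorov Complexity and Algorithmic Randomness}.
American Mathematical Society, 2017.

\bibitem{Takahashi08}
H.~Takahashi.
On a definition of random sequences with respect to conditional probability.
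\emph{Information and Computation}, 206:1375--1382, 2008.

\bibitem{Takahashi11}
H.~Takahashi.
Algorithmic randomness and monotone complexity on product space.
\emph{Information and Computation}, 209:183--197, 2011. arXiv:0910.5076.

\bibitem{Takahashi13}
H.~Takahashi.
Generalization of van Lambalgen's theorem and blind randomness for conditional probabilities.
arXiv:1310.0709.

\bibitem{Takahashi23}
H.~Takahashi.
Bayesian definition of random sequences with respect to conditional probabilities.
\emph{Information and Computation}, 2023. arXiv:1701.06342.

\bibitem{VovkVyugin}
V.~G. Vovk and V.~V. V'yugin.
On the empirical validity of the Bayesian method.
\emph{Journal of the Royal Statistical Society, Series B}, 55:253--266, 1993.

\end{thebibliography}

\end{document}
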